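\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hgt}{\operatorname{ht}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Whittaker functions for Kac-Moody algebras]
{Whittaker functions for Kac-Moody algebras and a Plancherel theorem for the non-stationary Toda chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

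\subjclass[2020]{Primary: 33C67; Secondary: 17B67, 35P25, 60J65, 81Q80, 81R12.}
\keywords{quantum Toda chain, Whittaker functions, Kac-Moody algebras, Harish-Chandra series, $c$-function, non-stationary Schr\"odinger equation, Plancherel theorem}

\begin{abstract}
We construct the Whittaker wave function of the quantum Toda operator for every symmetrizable Kac-Moody algebra, as a convergent sum of Harish-Chandra series over the infinite Weyl group. It extends analytically to a translate of the Tits cone, decays doubly exponentially behind the walls, and is singled out among such sums by moderate growth. In affine and hyperbolic type it is entire. In affine type it solves the non-stationary closed Toda chain: we show that it continues analytically in the level to a Feynman-Kac expectation, and that at imaginary level it is the kernel of a unitary transform.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
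The subject of this paper is the quantum Toda operator
\begin{equation}\label{L}
L=\Delta-V,\qquad V(x)=\sum_{i\in I}\gamma_i\,u_i(x),\qquad u_i(x)=e^{-\ip{\alpha_i}{x}},\quad \gamma_i=\ip{\alpha_i}{\alpha_i},
\end{equation}
built from the simple roots $\alpha_i$ of a symmetrizable Kac-Moody algebra. Here $\Delta$ is the Laplacian of the invariant form on the Cartan subalgebra. Any positive couplings can be brought to the values $\gamma_i$ by translating $x$. In finite type $L$ is the Hamiltonian of the open Toda chain. In affine type it gives the non-stationary equation of the closed chain \cite{E99,B04}. In hyperbolic type it is a wave operator with exponential walls, of the kind met in cosmological billiards \cite{DHN03}.

In finite type the physical eigenfunction of $L$ is the class-one Whittaker function of Jacquet and Kostant \cite{J67,K79}. Hashizume \cite{H82} expressed it as a sum of Harish-Chandra series over the Weyl group, with products of gamma functions as coefficients (cf.\ also \cite{GW86}). It has a Feynman-Kac representation \cite{BO11} and positive integral representations \cite{R12,C13,L13}, and it is the kernel of a unitary transform \cite{W92}. Van Diejen and Emsiz \cite{DE20} used the confluences of Oshima and Shimeno \cite{OS10} to carry the construction by Harish-Chandra series over to the Toda chain with a P\"oschl-Teller boundary and to the Calogero-Sutherland system in a Morse potential. They also proved, by means of difference equations in the spectral variable, that the poles of the individual series cancel in the sum.

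All these results concern finite Weyl groups. For infinite Weyl groups the Harish-Chandra series itself is familiar. Etingof \cite{E99} realized it through Whittaker vectors in Verma modules, and in affine type it is an instanton partition function \cite{B04,BE06}; see \cite{DK26} for recent work on its $q$-analogue. The \emph{stationary} closed chain of type $A$ has been analyzed through Floquet solutions and Baxter's equation \cite{G81,KT10,BRT25}. Over $p$-adic fields the analogue of Hashizume's formula is the Casselman-Shalika formula, which Patnaik extended to loop groups and Patnaik and Pusk\'as to Kac-Moody groups \cite{P17,PP19}. Over the reals, the Whittaker coefficients of Kac-Moody Eisenstein series studied in \cite{FKP14} are degenerate and reduce to finite type. To our knowledge, no counterpart of Hashizume's formula has been established for an infinite Weyl group.

There are two obstacles. First, the invariant form is indefinite. The recurrence for the Harish-Chandra series $\phi_\xi$ therefore has small denominators, and these must be controlled uniformly along an infinite orbit. Second, each series grows doubly exponentially behind the walls. The cancellation of this growth has to be proved without a longest Weyl group element (hence without Jacquet's integral), without a holonomic system, and without a maximum principle.

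We overcome both obstacles and prove that
\begin{equation}\label{Phi}
\Phi_\xi(x)=\sum_{w\in W}C_w(\xi)\,\phi_{w\xi}(x),\qquad
C_w(\xi)=\prod_{\substack{\alpha>0\\ w\alpha<0}}\frac{\Gamma(-\ip{\xi}{\alpha^\vee})}{\Gamma(\ip{\xi}{\alpha^\vee})},
\end{equation}
is the Whittaker function of the Kac-Moody algebra. The sum converges, it continues to a translate of the Tits cone, it is $O(e^{\ip{\Re\xi}{x}-c\sqrt{V(x)}})$ there, and no other choice of coefficients yields moderate growth (Theorem \ref{main:thm}). In affine and hyperbolic type it is entire in $x$. In affine type we go further. The Harish-Chandra series have poles accumulating at every positive level, yet their sum continues holomorphically through the positive axis, where it equals a Feynman-Kac expectation (Theorem \ref{level:thm}). At imaginary level it is the kernel of a unitary transform that solves the time-dependent Schr\"odinger equation of the closed chain (Theorem \ref{planch:thm}).

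Two limitations should be stated. Outside affine type we require the imaginary part of $\xi$ to be a regular point of the Tits cone or of its negative, so real spectral values are not reached. We also treat only exponential walls, and not the boundary potentials of \cite{DE20}.

Section \ref{sec2} states uniform bounds for the Harish-Chandra series, and Section \ref{sec3} introduces the wave function. In Section \ref{sec4} we expand it in Whittaker functions of finite type and deduce its decay. Section \ref{sec5} contains the results in affine type. The longer proofs are given in three appendices.

\section{Harish-Chandra series}\label{sec2}
We refer to \cite{K90} for Kac-Moody algebras. Let $\fa$ be the real Cartan subalgebra, identified with its dual by the nondegenerate invariant form $\ip{\cdot}{\cdot}$. The form is extended bilinearly to $\fa_\C$, and $\|\cdot\|$ denotes an auxiliary Euclidean norm. Put $Q=\sum_i\Z\alpha_i$ and $Q_+=\sum_i\Z_{\geq0}\alpha_i$. Fix $\varrho\in\fa$ with $\ip{\alpha_i}{\varrho}=1$ for all $i$, so that $\hgt\nu=\ip{\nu}{\varrho}$. For a real root $\alpha$ we write $\xi_\alpha=\ip{\xi}{\alpha^\vee}$, and we abbreviate $\xi_i=\xi_{\alpha_i}$. Let
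\[
\cC=\{x\in\fa\mid \ip{\alpha_i}{x}>0\ (i\in I)\},\qquad \cT=\bigcup_{w\in W}w\overline{\cC}
\]
be the fundamental chamber and the Tits cone. The latter is convex, and its interior $\cT^\circ$ consists of its points with finite stabilizer \cite[Prp.~3.12]{K90}.

We measure the size of $w\in W$ by
\[
|w|=\sum_{\alpha>0,\ w\alpha<0}\hgt\alpha .
\]
If $w=s_{i_m}\cdots s_{i_1}$ is reduced, the roots in this sum are $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$, and
\begin{equation}\label{size}
\xi-w\xi=\sum_j\xi_{\beta_j}\alpha_{i_j},\qquad \varrho-w^{-1}\varrho=\sum_j\beta_j^\vee .
\end{equation}
Hence $\|\xi-w\xi\|\le C|w|\,\|\xi\|$ and $\|w^{-1}\varrho\|\le C(1+|w|)$, and the number of $w$ with $|w|\le m$ grows polynomially in $m$. For $\xi\in\cC$, the vector $\xi-w\xi$ is a nonnegative combination of simple roots whose height lies between two positive multiples of $|w|$. Throughout, $C$ and $c$ denote positive constants that may change from line to line.

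The Harish-Chandra series is the formal solution of $L\phi_\xi=\ip{\xi}{\xi}\phi_\xi$ given by
\begin{subequations}
\begin{equation}\label{HC}
\phi_\xi(x)=\sum_{\nu\in Q_+}a_\nu(\xi)e^{\ip{\xi-\nu}{x}},
\end{equation}
where $a_0=1$, $a_\nu=0$ for $\nu\notin Q_+$, and
\begin{equation}\label{rec}
d_\nu(\xi)\,a_\nu(\xi)=\sum_{i\in I}\gamma_i\,a_{\nu-\alpha_i}(\xi),\qquad d_\nu(\xi)=\ip{\nu-2\xi}{\nu}.
\end{equation}
\end{subequations}
The coefficients $a_\nu$ are rational functions of $\xi$. For $\varepsilon>0$ consider the $W$-invariant set
\[
\fa_\varepsilon=\{\eta\in\cT\cup-\cT\mid |\ip{\eta}{\alpha}|\ge\varepsilon\text{ for all real roots }\alpha\}.
\]
Suppose that $\Im\xi\in\fa_\varepsilon$. We call $\xi$ \emph{timelike} if the algebra is affine, or if the form has exactly one negative square and $\ip{\Im\xi}{\Im\xi}<0$. In hyperbolic type the latter condition is automatic.

\begin{proposition}[Uniform Bounds]\label{HC:prp}
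Let $\varepsilon>0$. The functions $a_\nu$ are holomorphic at every $\xi$ with $\Im\xi\in\fa_\varepsilon$.

(i) There is a constant $M$ such that $|a_\nu(\xi)|\le M^{\hgt\nu}$ for all $\nu\in Q_+$ and all $\xi$ with $\Im\xi\in\fa_\varepsilon$.

(ii) Let $\xi$ range over a compact set of timelike points. For every $R>0$ there is a constant $C$ such that
\[
|a_\nu(w\xi)|\le e^{C(1+|w|)}R^{-\hgt\nu}\qquad(w\in W,\ \nu\in Q_+).
\]
\end{proposition}

The denominators $d_\nu(\xi)$ may vanish in the region considered, so part (i) does not follow by estimating the recurrence directly. In Appendix \ref{appA} we estimate it at special values of $\Im\xi$ and interpolate.

\section{The wave function}\label{sec3}
The spectral variable will range over the open set
\[
\Omega=\{\xi\in\fa_\C\mid \Re\xi\in\cC,\ \Im\xi\in\fa_\varepsilon\text{ for some }\varepsilon>0\}.
\]
For $r>0$ put $\cD_r=\cT^\circ-(\log r)\varrho$. This domain contains the region where all $u_i<r$, and it extends arbitrarily far behind each wall. A family $(c_w)_{w\in W}$ is \emph{rapidly decreasing} if $c_w=O(e^{-R|w|})$ for every $R$.

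\begin{theorem}[Whittaker Function]\label{main:thm}
For every symmetrizable Kac-Moody algebra and every $\xi\in\Omega$ there is an $r>0$ with the following properties. The number $r$ and the constants below can be chosen locally uniformly in $\xi$.

(i) The family $C_w(\xi)$ is rapidly decreasing. The series \eqref{Phi}, \eqref{HC} converges absolutely on $\{x\in\fa_\C\mid |u_i(x)|<r\ (i\in I)\}$ to a holomorphic function of $(\xi,x)$. It satisfies $L\Phi_\xi=\ip{\xi}{\xi}\Phi_\xi$, and $e^{-\ip{\xi}{x}}\Phi_\xi(x)\to1$ when $x$ is real and all $u_i(x)\to0$.

(ii) The function $\Phi_\xi$ extends real-analytically to $\cD_r$, and
\begin{equation}\label{decay}
|\Phi_\xi(x)|\le C\exp\bigl(\ip{\Re\xi}{x}-c\sqrt{V(x)}\bigr)\qquad(x\in\cD_r).
\end{equation}

(iii) Let $(c_w)$ be rapidly decreasing. If $\sum_wc_w\phi_{w\xi}$ extends real-analytically to $\cD_r$ and is $O(e^{C\|x\|})$ there, then $c_w=c_1C_w(\xi)$ for all $w$.

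(iv) If $\xi$ is timelike, then $r$ may be taken arbitrarily large. In particular, $\Phi_\xi$ is an entire function of $x$.
\end{theorem}

\begin{proof}[Proof of (i)]
For a positive real root $\alpha$, the number $z=\xi_\alpha$ satisfies $\Re z\ge c\hgt\alpha$, $|z|\le C\hgt\alpha$ and $|\Im z|\ge c$. We use the reflection formula and the inequality
\begin{equation}\label{gamma}
|z\,\Gamma(z)|\ge\Gamma(1+\Re z)\,e^{-\pi|\Im z|/2}\qquad(\Re z\ge0),
\end{equation}
cf.\ \cite[Eq.~5.6.7]{DLMF}. They give
\begin{equation}\label{ratio}
\Bigl|\frac{\Gamma(-z)}{\Gamma(z)}\Bigr|=\frac{\pi}{|z\sin(\pi z)\,\Gamma(z)^2|}\le\frac{C|z|}{\Gamma(1+\Re z)^2}.
\end{equation}
For each $R$, the right-hand side is at most $e^{-R\hgt\alpha}$ for all but finitely many $\alpha$. So $C_w(\xi)$ is rapidly decreasing. Since $|e^{\ip{w\xi-\xi}{x}}|\le e^{C|w|\,\|x\|}$, Proposition \ref{HC:prp} gives locally uniform absolute convergence when $r<1/M$, and for every $r$ when $\xi$ is timelike. The eigenvalue equation holds termwise, and the limit follows by dominated convergence.
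\end{proof}

Part (ii) is proved in the next section and part (iii) in Appendix \ref{appB}. Each proof also covers the corresponding assertion of (iv).

\section{Expansion in wave functions of finite type}\label{sec4}
Let $J\subset I$ be a subset of finite type, possibly empty. We attach the label $J$ to the objects formed from the simple roots $\alpha_i$, $i\in J$. Thus $\phi^J_\lambda$ is the Harish-Chandra series of $\Delta-V_J$ on $\fa$, with coefficients $a^J_\mu(\lambda)$, and $\rho_J$ is half the sum of the positive roots $R_J^+$. Put $c_J(\lambda)=\prod_{\alpha\in R_J^+}\Gamma(\lambda_\alpha)$.

We need one known result. For $\lambda$ with all $\lambda_\alpha\notin\Z$, Hashizume's sum
\begin{subequations}
\begin{equation}\label{hash}
\Phi^J_\lambda=\sum_{w\in W_J}c_J(w\lambda)\,\phi^J_{w\lambda}
\end{equation}
has the integral representation
\begin{equation}\label{int}
\Phi^J_\lambda(x)=e^{\ip{\lambda}{x}}\int_{\R_{>0}^{R_J^+}}
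\exp\Bigl(-\sum_{\alpha}t_\alpha-\sum_{i\in J}u_i(x)f_i(t)\Bigr)\prod_\alpha t_\alpha^{\lambda_\alpha}\frac{dt_\alpha}{t_\alpha}.
\end{equation}
\end{subequations}
Here the $f_i$ are positive rational functions, and the integral converges for all $\lambda$ when $\Re u_i(x)>0$. For the identification of \eqref{hash} with the class-one Whittaker function, see \cite{H82,BO11}. The integral, written here in Lusztig coordinates, is treated in \cite{C13,L13}; cf.\ also \cite{R12}.

\begin{lemma}[Bound in Finite Type]\label{fin:lem}
For each $\kappa>0$ there are $C,c>0$ such that
\[
\Bigl|\frac{\Phi^J_\lambda(x)}{c_J(\lambda)}\Bigr|\le C\exp\Bigl(C\|\Im\lambda\|+\kappa\|\lambda\|+\ip{\Re\lambda+\rho_J}{x}-c\sqrt{V_J(x)}\Bigr)
\]
for all real $x$ and all $\lambda$ with $\Re\lambda_i\ge0$ for $i\in J$. For complex $x$ with $\|\Im x\|$ small enough, the same bound holds with $c=0$ and with $\Re x$ on the right.
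\end{lemma}

\begin{proof}
Put $\mu=\Re\lambda$. By \eqref{int}, $|\Phi^J_\lambda(x)|\le\Phi^J_\mu(x)$, and $\Phi^J_\mu(x)$ is convex in $\mu$. It is $W_J$-invariant in $\mu$ by \eqref{hash}. As $\mu$ lies in the convex hull of $W_J(\mu+\rho_J)$, dropping the terms $u_if_i$ from \eqref{int} gives
\[
\Phi^J_\mu(x)\le\Phi^J_{\mu+\rho_J}(x)\le N(x):=c_J(\mu+\rho_J)\,e^{\ip{\mu+\rho_J}{x}}.
\]
On translates of the Euclidean space $\fa_J$ spanned by $R_J$, the positive function $\Phi^J_\mu$ is a subsolution of $\Delta_{\fa_J}-V_J$. On the unit ball around $x$ we have $V_J\ge cV_J(x)$. Comparison with the radial solution of $\Delta_{\fa_J} f=cV_J(x)f$ yields
\[
\Phi^J_\mu(x)\le Ce^{C\|\mu\|-c\sqrt{V_J(x)}}N(x).
\]
Take a weighted geometric mean of the two bounds, with a small weight on the second. By \eqref{gamma}, $c_J(\mu+\rho_J)/|c_J(\lambda)|\le C(1+\|\lambda\|)^Ce^{C\|\Im\lambda\|}$. This proves the lemma for real $x$.

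For complex $x$, choose $x'\in\Re x+\fa_J$ with $u_i(x')=\Re u_i(x)$ for $i\in J$. Then \eqref{int} gives $|\Phi^J_\lambda(x)|\le e^{C\|\Im x\|\,\|\lambda\|}\Phi^J_\mu(x')$, and $\|x'-\Re x\|\le C\|\Im x\|$.
\end{proof}

By triangularity there are unique rational functions $b^J_\nu$ such that
\begin{equation}\label{bexp}
\phi_\xi=\sum_{\nu\in Q_+}b^J_\nu(\xi)\,\phi^J_{\xi-\nu}
\end{equation}
as formal series. We put $b_\nu^J=0$ for $\nu\notin Q_+$. The cancellations in \eqref{Phi} come from the following symmetry. It plays the part that the difference equations in the spectral variable play in \cite{DE20}.

\begin{proposition}[Reflection Symmetry]\label{sym:prp}
The functions
\[
B^J_\nu(\xi)=b^J_\nu(\xi)\,\frac{c_J(\xi)}{c_J(\xi-\nu)}
\]
satisfy $B^J_{w\nu}(w\xi)=B^J_\nu(\xi)$ for $w\in W_J$ and $\nu\in Q$. Moreover, if $\nu=\sum_j\nu_j\alpha_j$ and $b^J_\nu\not\equiv0$, then
\begin{equation}\label{supp}
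\hgt\nu\le C\sum_{j\notin J}\nu_j .
\end{equation}
\end{proposition}

\begin{proof}
First let $J=\{i\}$. Write $y=u_i$, $z=\lambda_i$ and $\lambda^\perp=\lambda-z\alpha_i/2$. Then
\[
m_\lambda:=\Gamma(z)\phi^{\{i\}}_\lambda=e^{\ip{\lambda^\perp}{x}}\mathcal M_z(y),\qquad
\mathcal M_z(y)=\Gamma(z)\sum_{l\ge0}\frac{y^{l-z/2}}{l!\,(1-z)_l}.
\]
Comparing coefficients gives the Bessel recurrence
\[
y^{-1/2}\mathcal M_z=(\mathcal M_{z+1}-\mathcal M_{z-1})/z .
\]
For $j\ne i$ we have $u_j=e^{-\ip{\alpha_j^\perp}{x}}y^{\ip{\alpha_j}{\alpha_i^\vee}/2}$, and $\ip{\alpha_j}{\alpha_i^\vee}$ is a nonpositive integer. Iterating the recurrence therefore yields a finite expansion
\[
u_j\,m_\lambda=\sum_\mu p_{j,\mu}(\lambda)\,m_{\lambda-\mu},\qquad p_{j,s_i\mu}(s_i\lambda)=p_{j,\mu}(\lambda),
\]
where $\mu$ runs through $\alpha_j,\alpha_j+\alpha_i,\dots,s_i\alpha_j$. Substitute $\Gamma(\xi_i)\phi_\xi=\sum_\nu B^{\{i\}}_\nu m_{\xi-\nu}$ into the eigenvalue equation. This gives $B^{\{i\}}_0=1$ and
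\[
d_\nu(\xi)B^{\{i\}}_\nu(\xi)=\sum_{j\ne i}\gamma_j\sum_\mu p_{j,\mu}(\xi-\nu+\mu)\,B^{\{i\}}_{\nu-\mu}(\xi)\qquad(\nu\in Q).
\]
Since $d_{s_i\nu}(s_i\xi)=d_\nu(\xi)$, the symmetry follows by induction on $\sum_{j\ne i}\nu_j$. The induction starts from the fact that $B^{\{i\}}_\nu=0$ for $0\ne\nu\in\Z\alpha_i$.

Now let $J$ be arbitrary and $i\in J$. The quotient $c_J(\lambda)/\Gamma(\lambda_i)$ is $s_i$-invariant. Applying the first step to $\phi$ and to $\phi^J$, we get
\[
c_J(\xi)\phi_\xi=\sum_\nu P_\nu(\xi)\,m_{\xi-\nu},\qquad c_J(\lambda)\phi^J_\lambda=\sum_\mu P^J_\mu(\lambda)\,m_{\lambda-\mu}.
\]
Both families of coefficients have the asserted $s_i$-symmetry. Also $P^J_0\not\equiv0$, and $P^J_\mu=0$ for $0\ne\mu\in\Z\alpha_i$. Equation \eqref{bexp} now reads
\[
P_\nu(\xi)=\sum_\mu B^J_{\nu-\mu}(\xi)\,P^J_\mu(\xi-\nu+\mu),
\]
and the same induction gives the $s_i$-symmetry of $B^J$.

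Finally, let $b^J_\nu\not\equiv0$ and let $w_J$ be the longest element of $W_J$. By the symmetry, $w_J\nu\in Q_+$. Since $-w_J$ permutes the $\alpha_i$ with $i\in J$, we obtain
\[
0\le\hgt w_J\nu=\sum_{j\notin J}\nu_j\hgt(w_J\alpha_j)-\sum_{i\in J}\nu_i ,
\]
which proves \eqref{supp}.
\end{proof}

We can now fix $r$. Equation \eqref{bexp} says that
\[
b^J_\nu(\xi)=a_\nu(\xi)-\sum_{0\ne\mu\in Q_{J,+}}b^J_{\nu-\mu}(\xi)\,a^J_\mu(\xi-\nu+\mu).
\]
Iterate this identity and apply Proposition \ref{HC:prp}(i) to the subsystem $J$. The result is
\[
|b^J_\nu(w\xi)|\le\sum_{\mu\in Q_{J,+}}C^{\hgt\mu}\,|a_{\nu-\mu}(w\xi)|\qquad(w\in W).
\]
Hence, for $r$ small enough and all $J$ of finite type,
\begin{equation}\label{bbound}
|b^J_\nu(w\xi)|\le e^{C(1+|w|)}(8r)^{-\hgt\nu}.
\end{equation}
If $\xi$ is timelike, then \eqref{bbound} holds for every $r$. Indeed, by \eqref{supp} we may assume that $\hgt(\nu-\mu)\ge c\hgt\nu$ in the sum above, and then Proposition \ref{HC:prp}(ii) applies.

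Let $\cD^J$ be the open convex set of points $x\in\fa$ for which there is a point
\begin{equation}\label{xbar}
\bar x\in x+\sum_{i\in J}\R_{\ge0}\,\alpha_i^\vee\qquad\text{with}\qquad u_j(\bar x)<2r\quad(j\in I).
\end{equation}

\begin{proposition}[Continuation Behind the Walls]\label{cont:prp}
Let $\xi\in\Omega$, and let $(c_w)$ be a rapidly decreasing family with
\begin{equation}\label{cocycle}
c_{s_iw}=c_w\,\frac{\Gamma(-(w\xi)_i)}{\Gamma((w\xi)_i)}\qquad(i\in J,\ w\in W).
\end{equation}
Then $F=\sum_wc_w\phi_{w\xi}$ extends real-analytically to $\cD^J$. For $x$ and $\bar x$ as in \eqref{xbar},
\[
|F(x)|\le C\exp\bigl(\ip{\Re\xi+\rho_J}{\bar x}-c\sqrt{V_J(x)}\bigr).
\]
\end{proposition}

\begin{proof}
When all $u_j$ are small enough, we may insert \eqref{bexp} and rearrange freely, because the resulting triple series converges absolutely. Thus
\[
F=\sum_{(w,\nu)}\frac{c_w}{c_J(w\xi)}\,B^J_\nu(w\xi)\;c_J(w\xi-\nu)\,\phi^J_{w\xi-\nu}.
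\]
The group $W_J$ acts freely on the pairs $(w,\nu)$ by $w'(w,\nu)=(w'w,w'\nu)$. By \eqref{cocycle} and Proposition \ref{sym:prp}, the factor $c_wB^J_\nu(w\xi)/c_J(w\xi)$ is constant on each orbit. In each orbit choose a pair for which $\lambda=w\xi-\nu$ satisfies $\Re\lambda_i\ge0$ for $i\in J$. Summing over the orbits with \eqref{hash} gives
\begin{equation}\label{resum}
F=\sum_{\text{chosen }(w,\nu)}c_w\,b^J_\nu(w\xi)\,\frac{\Phi^J_\lambda}{c_J(\lambda)} .
\end{equation}
For these $\lambda$ we have $\|\Im\lambda\|\le C(1+|w|)$ and $\|\lambda\|\le C(1+|w|+\hgt\nu)$. Since $\Re\lambda+\rho_J$ is dominant for $J$, we also have
\[
\ip{\Re\lambda+\rho_J}{x}\le\ip{\Re\lambda+\rho_J}{\bar x}\le\ip{\Re\xi+\rho_J}{\bar x}+C|w|+\hgt\nu\,\log(2r).
\]
Apply \eqref{bbound}, and Lemma \ref{fin:lem} with $\kappa$ small. The general term of \eqref{resum} is then at most
\[
C\,|c_w|\,e^{C|w|}\,2^{-\hgt\nu}\exp\bigl(\ip{\Re\xi+\rho_J}{\bar x}-c\sqrt{V_J(x)}\bigr),
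\]
and this is summable. The last assertion of Lemma \ref{fin:lem} shows that the convergence is locally uniform on a complex neighborhood of $\cD^J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:thm}(ii)]
The family $C_w(\xi)$ satisfies \eqref{cocycle} for all $i\in I$. So $\Phi_\xi$ extends to each $\cD^J$. These extensions agree, because $\cD^J\cap\cD^{J'}$ is convex and contains $\cD^\emptyset$.

Let $x\in\cD_r$ and put $x'=x+(\log r)\varrho\in\cT^\circ$. The dominant conjugate of $x'$ has the form $x_+=x'+\sum_in_i^+\alpha_i^\vee$ with $n_i^+\ge0$. Among the dominant points $x''=x'+\sum_in_i\alpha_i^\vee$ with $0\le n_i\le n_i^+$, choose one with $\sum_in_i$ minimal. Put $J=\{i\mid n_i>0\}$. Decreasing $n_i$ does not decrease $\ip{\alpha_j}{x''}$ for $j\ne i$. Hence minimality forces $\ip{\alpha_i}{x''}=0$ for $i\in J$.

We claim that $J$ is of finite type. If not, it has a connected component $J'$ of affine or indefinite type. By \cite[Thm.~4.3]{K90} there is then a combination $\beta$ of the $\alpha_i$, $i\in J'$, with positive coefficients and with $\ip{\beta}{\alpha_i^\vee}\le0$ for all $i\in I$. It follows that $0=\ip{\beta}{x''}\ge\ip{\beta}{x_+}$. But the right-hand side is positive, since $x_+$ has finite stabilizer. This proves the claim.

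Thus $x\in\cD^J$, with $\bar x=x''-(\log r)\varrho$. We have $u_i(\bar x)=r$ for $i\in J$, so $\ip{\rho_J}{\bar x}$ depends only on $J$ and $r$. The inverse Cartan matrix of $J$ has nonnegative entries, whence $n_i\le C\log(2+V_J(x))$. Finally, $u_j(x)\le u_j(\bar x)\le r$ for $j\notin J$, so $V(x)\le V_J(x)+C$. The bound in Proposition \ref{cont:prp} now gives \eqref{decay}.
\end{proof}

\section{Affine type: analyticity in the level and Plancherel theorem}\label{sec5}
Let the algebra be affine, twisted or untwisted, with $I=\{0,\dots,n\}$. Scale the null root $\delta$ to have height one, and choose $\varrho$ with $\ip{\varrho}{\varrho}=0$. The orthogonal complement $\fa_0$ of $\delta$ and $\varrho$ is a Euclidean space of dimension $n$, with norm $|\cdot|$. We have $\alpha_i=\bar\alpha_i+\delta$ with $\bar\alpha_i\in\fa_0$. From now on $x$ denotes a point of $\fa_0$, and $\Delta$ the Laplacian of $\fa_0$. At the point $x+t\varrho+b\delta$ the potential is
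\[
V(x,t)=e^{-t}\sum_{i=0}^n\gamma_i\,e^{-\ip{\bar\alpha_i}{x}},
\]
and $L=\Delta+2\partial_t\partial_b-V$. So $H(t)=-\Delta+V(\cdot,t)$ is the Hamiltonian of the closed Toda chain with an exponentially decreasing coupling. Its walls recede at constant speed. The velocities that never catch up with a wall form the alcove
\[
\A=\{v\in\fa_0\mid 1+\ip{\bar\alpha_i}{v}>0\ (i\in I)\}.
\]
For $v\in\A$, $\Re k>0$ and $\Im k\ne0$, the null vector $\xi=\frac k2(v+\varrho-\frac12|v|^2\delta)$ belongs to $\Omega$. We call $k$ the level. Then $\Phi_\xi=e^{kb/2}\Psi_{k,v}(x,t)$, where $\Psi_{k,v}$ is an entire solution of
\begin{equation}\label{ns}
k\,\partial_t\Psi=H(t)\Psi
\end{equation}
whose leading term is the plane wave
\[
\Psi^0_{k,v}(x,t)=\exp\bigl(\tfrac k2\ip{v}{x}-\tfrac k4|v|^2t\bigr).
\]

\begin{theorem}[Analyticity in the Level]\label{level:thm}
For every $(x,t)$, the function $v\mapsto\Psi_{k,v}(x,t)$ belongs to $L^2(\A)$. As an element of this space, it extends holomorphically in $k$ to the whole half-plane $\Re k>0$. For $k>0$ the extension is
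\begin{equation}\label{FK}
\Psi^0_{k,v}(x,t)\;\mathbb E\exp\Bigl(-\frac1k\int_0^\infty V\bigl(x+v\tau+\sqrt{2/k}\,B_\tau,\,t+\tau\bigr)\,d\tau\Bigr),
\end{equation}
where $B$ is a standard Brownian motion in $\fa_0$.
\end{theorem}

Thus \eqref{Phi} computes the joint Laplace transform of the $n+1$ exponential functionals of Brownian motion attached to an affine root system. This is the affine counterpart of the theorem of Baudoin and O'Connell \cite{BO11}. For hard walls in rank one, the corresponding formula is Doob's series for Brownian motion between two lines \cite{D49}; its connection with affine Lie algebras is developed in \cite{BD22}.

For $f\in C_c^\infty(\A)$ put
\[
(\cF_{k,t}f)(x)=\Bigl(\frac{k}{4\pi}\Bigr)^{n/2}\int_\A\Psi_{k,v}(x,t)f(v)\,dv .
\]
Let $\cF^0_{k,t}$ be the same transform with kernel $\Psi^0_{k,v}$.

\begin{theorem}[Plancherel Theorem]\label{planch:thm}
Let $k\ne0$ be purely imaginary and let $t\in\R$. For $f\in C_c^\infty(\A)$, the limit $\cF_{k,t}f:=\lim_{\varepsilon\downarrow0}\cF_{k+\varepsilon,t}f$ exists in $L^2_{\mathrm{loc}}(\fa_0)$. It defines a unitary operator
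\[
\cF_{k,t}:L^2(\A,dv)\longrightarrow L^2(\fa_0,dx).
\]
The propagator of the Schr\"odinger equation \eqref{ns} from time $t'$ to time $t$ equals $\cF_{k,t}\cF_{k,t'}^{-1}$. Moreover, $\|\cF_{k,t}f-\cF^0_{k,t}f\|\to0$ as $t\to+\infty$.
\end{theorem}

Both theorems are proved in Appendix \ref{appC}. The idea is to invert time. This turns $\Psi_{k,v}$ into the fundamental solution of an equation whose walls are hard at the initial instant, and the bound \eqref{decay} places it in a uniqueness class for that equation.

\appendix

\section{Proof of Proposition \ref{HC:prp}}\label{appA}

\subsection{Location of the poles}
We recall the interpretation of $a_\nu$ from \cite{E99}. Consider the Verma module of generic highest weight $\xi-\rho$, where $\rho$ is a Weyl vector. Let $\sum_\nu\omega_\nu$ be its Whittaker vector: $\omega_0$ is the highest weight vector, $e_i\omega_\nu=\omega_{\nu-\alpha_i}$, and all non-simple positive root vectors annihilate $\omega_\nu$. Let $N_\nu$ be the value of the contravariant form on $(\omega_\nu,\omega_\nu)$. The Casimir operator gives $-d_\nu N_\nu=\sum_i\gamma_iN_{\nu-\alpha_i}$, so $a_\nu=(-1)^{\hgt\nu}N_\nu$.

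Now $N_\nu$ is a linear combination, with constant coefficients, of entries of the inverse Shapovalov matrix. By the Kac-Kazhdan determinant formula \cite{KK79}, the denominator of $a_\nu$ is therefore a product of factors
\begin{equation}\label{KK}
2\ip{\xi}{\beta}-m\ip{\beta}{\beta},
\end{equation}
where $m\ge1$ and $\beta$ is a positive root, real or imaginary. These factors have nonzero imaginary part when $\Im\xi\in\pm w\cC$. This proves the holomorphy.

\subsection{Part (i)}
Iterating \eqref{rec} gives, with $l=\hgt\nu\ge1$,
\begin{equation}\label{paths}
a_\nu(\xi)=\sum\ \prod_{j=1}^l\frac{\gamma_{i_j}}{d_{\nu^{(j)}}(\xi)},\qquad \nu^{(j)}=\alpha_{i_1}+\dots+\alpha_{i_j},
\end{equation}
where the sum is over all sequences $(i_1,\dots,i_l)$ with $\nu^{(l)}=\nu$. By complex conjugation it suffices to bound $a_\nu(w\xi)$ when $w\in W$ and $\ip{\Im\xi}{\alpha_i}\ge\varepsilon$ for all $i$. This function depends only on the coordinates $\ip{\xi}{\alpha_i}$, which we use from now on.

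Fix an integer $N>1/\varepsilon$, and put $\theta=1/(2Nl)$. The point $\Im\xi$ lies in a closed cube of side $1/N$ with vertices in the shifted lattice $N^{-1}\Z^I+\theta w^{-1}\varrho$. All points of this cube have coordinates at least $\varepsilon-1/N>0$. By \eqref{KK}, the function $\zeta\mapsto a_\nu(w\zeta)$ is holomorphic and of polynomial growth on the tube over the cube.

Suppose that $\Im\zeta$ is a vertex. For $\mu\in Q_+$ with $0<\hgt\mu\le l$ we then have
\[
\ip{\Im w\zeta}{\mu}\in N^{-1}\Z+\theta\hgt\mu,\qquad 0<\theta\hgt\mu\le\frac1{2N}.
\]
Hence $|d_\mu(w\zeta)|\ge2\theta\hgt\mu$. By \eqref{paths},
\[
|a_\nu(w\zeta)|\le\frac{(\sum_i\gamma_i)^l}{(2\theta)^l\,l!}\le\Bigl(eN\sum_i\gamma_i\Bigr)^l ,
\]
whatever the value of $\Re\zeta$. The three-lines theorem, applied to one coordinate after another, extends this bound to the whole tube.

\subsection{Part (ii)}
In affine type the form has one negative square, and adding a multiple of the null root to $\xi$ changes none of the $a_\nu(w\xi)$. So we may assume in all cases that $\ip{\Im\xi}{\Im\xi}<0$. The form is then positive definite on the hyperplane orthogonal to $\Im\xi$.

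For $\mu\in Q$, it follows that either $|\ip{\Im\xi}{\mu}|\ge c\|\mu\|$ or $\ip{\mu}{\mu}\ge c\|\mu\|^2$. Consequently $|d_\mu(\xi)|\ge c\|\mu\|$ for all $\mu$ outside a finite set $S$. This holds uniformly on a compact neighborhood of the given set of $\xi$. Put $D=\prod_{0\ne\mu\in S}d_\mu$.

In \eqref{paths} for $a_\nu(w\xi)$, the denominators are $d_{\mu_j}(\xi)$ with $\mu_j=w^{-1}\nu^{(j)}$. The vectors $\mu_j$ are distinct and nonzero, and
\[
j=\ip{\mu_j}{w^{-1}\varrho}\le C(1+|w|)\,\|\mu_j\| .
\]
Therefore
\[
|D(\xi)\,a_\nu(w\xi)|\le C\,\frac{\bigl(C(1+|w|)\bigr)^l}{l!}\le C\,e^{CR(1+|w|)}R^{-l}.
\]
The function $a_\nu(w\xi)$ is holomorphic on our neighborhood, and $D$ is a fixed nonzero polynomial. The maximum principle, applied on small discs whose boundaries avoid the zeros of $D$, removes the factor $D$ at the cost of a constant.
\qed

\section{Proof of Theorem \ref{main:thm}(iii)}\label{appB}
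Let $F=\sum_wc_w\phi_{w\xi}$ be as in the statement, and fix $i\in I$. We must prove \eqref{cocycle} for this $i$. For each $w$ that is shorter than $s_iw$, put
\[
c'_{s_iw}=c_{s_iw}-c_w\frac{\Gamma(-(w\xi)_i)}{\Gamma((w\xi)_i)},\qquad c'_w=0 .
\]
The quotient of gamma functions is bounded by \eqref{ratio}, and $|s_iw|\le C(1+|w|)$. So $(c'_w)$ is rapidly decreasing. The family $c_w-c'_w$ satisfies \eqref{cocycle} for $J=\{i\}$. Write $F'=\sum_wc'_w\phi_{w\xi}$. By Proposition \ref{cont:prp}, $F-F'$ extends to $\cD^{\{i\}}$ and obeys the bound stated there. We assume that $c'\ne0$ and derive a contradiction.

By \eqref{bexp},
\begin{equation}\label{Fprime}
F'=\sum_{w,\nu}c'_w\,b^{\{i\}}_\nu(w\xi)\,e^{\ip{\lambda}{x}}\,{}_0F_1(1-\lambda_i;u_i),\qquad\lambda=w\xi-\nu .
\end{equation}
Suppose that $|\Im z|\ge c$, where $c\le1$, and let $N=\lceil|z|\rceil$. Then $|(1-z)_m|\ge c^N\max(m-N,0)!$, and hence
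\begin{equation}\label{0F1}
|{}_0F_1(1-z;y)|\le\bigl(C(1+|y|)\bigr)^{N}e^{2\sqrt{|y|}} .
\end{equation}
Together with \eqref{supp} and \eqref{bbound}, this shows that \eqref{Fprime} converges to an analytic function on the convex region where $(1+u_i)^Cu_j<1/C$ for all $j\ne i$. The intersection of this region with $\cD^{\{i\}}$ and $\cD_r$ is convex, so the three continuations are compatible there.

Choose $\eta\in\fa$ with $\ip{\alpha_i}{\eta}=0$ and $\ip{\alpha_j}{\eta}>0$ for $j\ne i$. Two points of the orbit $W\Re\xi$ have the same projection on $\alpha_i^\perp$ only if they are equal or are exchanged by $s_i$. We may therefore choose $\eta$ so that the numbers $\ip{\Re w\xi}{\eta}$ with $c'_w\ne0$ are distinct. For large $t$ the points
\[
x_t=t\eta-2(\log t)\,\alpha_i^\vee
\]
lie in all three regions, and $u_i(x_t)=t^4$. Both $F$ and $F-F'$ are $O(e^{Ct})$ at these points. So $F'(x_t)=O(e^{Ct})$.

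On the simple roots, $\eta$ is comparable with $\varrho+s_i\varrho$. By \eqref{size} and \eqref{supp}, every nonzero term of \eqref{Fprime} thus satisfies
\[
1+|w|+\hgt\nu\le C\bigl(1+\ip{\Re(\xi-\lambda)}{\eta}\bigr).
\]
It follows that $\ip{\Re\lambda}{\eta}$ attains a maximum $m$ over these terms, and that the other values stay below some $m'<m$. By \eqref{supp} and the choice of $\eta$, the maximum is attained by a single term, which has $\nu=0$. At $x_t$ that term equals
\[
c'_w\,e^{t\ip{\lambda}{\eta}}\,\Gamma(1-\lambda_i)\,I_{-\lambda_i}(2t^2),
\]
where $I_{-\lambda_i}$ is the modified Bessel function. Its modulus is asymptotic to a positive multiple of $t^{-1}e^{2t^2+mt}$. By \eqref{0F1}, each of the other terms is at most
\[
Ct^C\exp\bigl(2t^2+t\ip{\Re\xi}{\eta}-(t-C\log t)\ip{\Re(\xi-\lambda)}{\eta}\bigr),
\]
so their sum is $O(t^Ce^{2t^2+m't})$. This contradicts $F'(x_t)=O(e^{Ct})$.
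\qed

\section{Proofs of Theorems \ref{level:thm} and \ref{planch:thm}}\label{appC}
A shift of the origin of time multiplies $V$ by a positive constant, and $\Psi_{k,v}$ by a factor of the form $e^{kt_0|v|^2/4}$ with $t_0$ real. Neither change affects the arguments below, so we assume that $t>0$.

\subsection{Inversion of time}
We use the pseudo-conformal change of variables
\begin{equation}\label{lens}
s=1/t,\qquad X=x/t,\qquad g(s,X)=t^{n/2}e^{-k|x|^2/4t}\,\psi(x,t).
\end{equation}
It transforms the equation $k\partial_t\psi=H(t)\psi$ into
\begin{equation}\label{seq}
k\,\partial_sg=(\Delta-\widetilde V_s)g,\qquad \widetilde V_s(X)=s^{-2}\sum_i\gamma_i\,e^{-(1+\ip{\bar\alpha_i}{X})/s}.
\end{equation}
It transforms $(k/4\pi)^{n/2}\Psi^0_{k,v}$ into the heat kernel
\[
G^0(s,X,v)=\Bigl(\frac k{4\pi s}\Bigr)^{n/2}e^{-k|X-v|^2/4s}.
\]
For imaginary $k$ the map $\psi\mapsto g$ is unitary on $L^2(\fa_0)$.

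Let $\Re k\ge0$ and $k\ne0$. In terms of $s^{n/2}g(s,sx)$, the generator of \eqref{seq} is
\[
-(ks^2)^{-1}H(1/s)+s^{-1}\bigl(x\cdot\nabla+\tfrac n2\bigr).
\]
The inequality $0\le\Delta V\le CV$ shows that $H(t)$ is self-adjoint on the fixed domain $\mathfrak D=\{\psi\in H^2(\fa_0)\mid V\psi\in L^2\}$. The second term of the generator is skew-symmetric. It has $H$-bound zero, because $V$ grows exponentially in every direction. The generator is therefore maximal dissipative on $\mathfrak D$, skew-adjoint if $\Re k=0$, and smooth in $s>0$.

By Kato's theorem \cite{Ka53}, \cite[Ch.~5]{P83}, equation \eqref{seq} has a propagator $U_k(s,\sigma)$ for $s\ge\sigma>0$. It consists of contractions, which are unitary if $\Re k=0$. Duhamel's formula for $U_k-U_{k'}$, applied to vectors in the domain, shows that $U_k$ is strongly continuous in $k$ and holomorphic for $\Re k>0$.

Let $f\in C_c^\infty(\A)$. Then $\|(\Delta-\widetilde V_\sigma)f\|$ stays bounded as $\sigma\downarrow0$, and
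\[
\partial_\sigma U_k(s,\sigma)f=-k^{-1}U_k(s,\sigma)(\Delta-\widetilde V_\sigma)f .
\]
Hence the limit
\[
\cU_k(s)f=\lim_{\sigma\downarrow0}U_k(s,\sigma)f
\]
exists, locally uniformly in $k$. It solves \eqref{seq} and tends to $f$ as $s\downarrow0$. The operator $\cU_k(s)$ extends to a contraction $L^2(\A)\to L^2(\fa_0)$. It is strongly continuous in $k$, holomorphic for $\Re k>0$, and isometric for $\Re k=0$.

\subsection{Identification of the kernel}
Let $\Re k>0$. Denote by $\Psi$ the function $\Psi_{k,v}$ if $k\notin\R$, and the function \eqref{FK} if $k>0$. In both cases $\Psi$ solves \eqref{ns} and has the following two properties, locally uniformly in $v\in\A$:
\begin{itemize}
\item[(a)] $|\Psi|\le C|\Psi^0_{k,v}|$ on $\fa_0\times[t_0,\infty)$, for each $t_0$;
\item[(b)] $\Psi/\Psi^0_{k,v}\to1$ when all $u_i\to0$.
\end{itemize}
For $k\notin\R$ these follow from Theorem \ref{main:thm}, since $\cD_r=\{t>-\log r\}$ and $r$ is arbitrary. For $k>0$ the equation is the Feynman-Kac formula. The expectation in \eqref{FK} is at most one, and it tends to one because the exponential functionals are almost surely finite for $v\in\A$.

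Let $G(s,X,v)$ be the image of $(k/4\pi)^{n/2}\Psi$ under \eqref{lens}. Then $|G|\le C|G^0|$ for bounded $s$. Also $G/G^0\to1$ as $s\downarrow0$, uniformly for $X$ in compact subsets of $\A$. Hence, for $f\in C_c^\infty(\A)$, the function $\int Gf\,dv$ solves \eqref{seq}, is bounded in $L^2$ for bounded $s$, and tends to $f$ in $L^2$ as $s\downarrow0$.

The difference $h=\int Gf\,dv-\cU_k(s)f$ is a solution of \eqref{seq}, smooth by parabolic regularity, which tends to zero in $L^2$ as $s\downarrow0$. For real $\chi\in C_c^\infty(\fa_0)$, integration by parts and $\widetilde V_s\ge0$ give
\[
\frac{d}{ds}\|\chi h\|^2\le\frac2{\Re k}\,\|h\nabla\chi\|^2 .
\]
Take $\chi=\chi_0(X/R)$ with $\chi_0(0)=1$, and let $R\to\infty$. We conclude that $h=0$, that is,
\begin{equation}\label{ident}
(\cU_k(s)f)(X)=\int_\A G(s,X,v)f(v)\,dv .
\end{equation}

\subsection{Proof of Theorem \ref{level:thm}}
Fix $(s,X)$. By interior parabolic estimates, $f\mapsto(\cU_k(s)f)(X)$ is a bounded functional on $L^2(\A)$, locally uniformly in $k$ for $\Re k>0$. For the same reason it depends holomorphically on $k$. By \eqref{ident} it is represented by $G(s,X,\cdot)$, both for non-real and for positive $k$. Undoing \eqref{lens} proves the theorem.
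\qed

\subsection{Proof of Theorem \ref{planch:thm}: isometry}
By \eqref{ident} and the continuity in $k$, the limit $\cF_{k,t}f$ exists, and it corresponds under \eqref{lens} to $\cU_k(1/t)f$. So $\cF_{k,t}$ is an isometry, and $t\mapsto\cF_{k,t}f$ solves \eqref{ns}. The free wave packet $\cF^0_{k,t}f$ corresponds to $e^{s\Delta/k}f$, which also tends to $f$ as $s\downarrow0$. This gives the asymptotics for $t\to+\infty$. It remains to prove that $\cF_{k,t}$ is onto.

\subsection{A propagation estimate}
Write $k=\imath m$, where $\imath=\sqrt{-1}$, and let $P=-(2\imath/m)\nabla$ be the velocity. Then $H=\frac{m^2}4P^2+V$. Let $\psi(t)$ be a solution of \eqref{ns} with values in $\mathfrak D$, and write $\langle A\rangle$ for the expectation of an operator $A$ in $\psi(t)$. Since $\partial_tH=-V$, we have
\[
\frac d{dt}\langle H\rangle=-\langle V\rangle,\qquad
\frac d{dt}\|H\psi\|^2=-2\Re(H\psi,V\psi)\le-2\|V\psi\|^2+C\langle V\rangle .
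\]
Thus $\|P\psi\|$ is bounded for $t\ge1$. Moreover $\int_1^\infty\langle V\rangle\,dt<\infty$, and therefore $\int_1^\infty\|V\psi\|^2dt<\infty$.

Put $T=t+\log t$ and
\[
K=\tfrac{m^2}4\,(TP-x)^2+T^2V .
\]
This is the pseudo-conformal energy of \cite{GV79}, with a logarithmic shift in time. The Heisenberg derivatives of $x$ and $P$ are $P$ and $-2m^{-2}\nabla V$, and $x\cdot\nabla V=\sum_i\gamma_iu_i(t+\log u_i)$. Hence
\[
\frac d{dt}\langle K\rangle=\frac{m^2}{2t}\Re\bigl(P\psi,(TP-x)\psi\bigr)
+T\sum_i\gamma_i\Bigl\langle u_i\Bigl(2+\frac2t-\log t+\log u_i\Bigr)\Bigr\rangle .
\]
The elementary inequality $a+\log u\le e^{a-1}u$ now gives
\[
\frac d{dt}\langle K\rangle\le\frac Ct\,\langle K\rangle^{1/2}+C\|V\psi\|^2 .
\]
So $\langle K\rangle=O(\log^2t)$, and consequently $\|(tP-x)\psi\|=O(\log t)$. For the function $g$ of \eqref{lens} this means that
\begin{equation}\label{energy}
\|\nabla g(s)\|^2+\int\widetilde V_s|g(s)|^2\,dX=O(\log^2t)\qquad(t=1/s\to\infty).
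\end{equation}

\subsection{Proof of Theorem \ref{planch:thm}: completeness}
Let $\chi_1$ be smooth, with values in $[0,1]$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put
\[
\chi_s(X)=\prod_i\chi_1\bigl(t^{1/3}(1+\ip{\bar\alpha_i}{X})\bigr).
\]
Outside $\A$ we have $\widetilde V_s\ge ct^2$. By \eqref{energy}, the norm of $g(s)$ there tends to zero. On a slab of width $Ct^{-1/3}$, the square of its norm is at most $Ct^{-1/3}\|g\|\,\|\nabla g\|=O(t^{-1/3}\log t)$. Therefore $\|(1-\chi_s)g(s)\|\to0$.

Next we apply Cook's method to $\chi_sg$. We have
\[
(k\partial_s-\Delta)(\chi_sg)=(k\,\partial_s\chi_s-\Delta\chi_s)\,g-2\nabla\chi_s\cdot\nabla g-\widetilde V_s\chi_sg .
\]
The first coefficient is $O(t)$ and is supported in the slabs. Furthermore, $\nabla\chi_s=O(t^{1/3})$ and $\widetilde V_s\chi_s=O(t^2e^{-t^{2/3}})$. So the right-hand side has norm $O(t^{5/6}\log t)$, which is integrable in $s=1/t$ near $s=0$.

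It follows that $e^{-s\Delta/k}\chi_sg(s)$ converges in $L^2$ as $s\downarrow0$. Hence $g(s)$ converges as well, and its limit $f$ lies in $L^2(\A)$. Letting $\sigma\downarrow0$ in $g(s)=U_k(s,\sigma)g(\sigma)$ gives $g(s)=\cU_k(s)f$. Thus the range of the isometry $\cF_{k,t}$ contains the dense subspace $\mathfrak D$, and $\cF_{k,t}$ is unitary. The formula for the propagator follows.
\qed

\end{document}
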